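\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Ham}{\mathrm{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}_{224}}
\newcommand{\tS}{\widetilde{\Sigma}}
\newcommand{\oS}{\overline{\Sigma}}

\begin{document}

\title[3-geodesic-transitive normal covers]{Finite 3-geodesic-transitive normal covers of graphs of diameter at most two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all finite connected $(G,3)$-geodesic-transitive graphs of girth $4$ or $5$ which have a $G$-normal quotient of diameter at most $2$ on at least three vertices. There are four infinite families and nine further graphs. Jin and Praeger had described the covers of the complete bipartite graphs, the Gewirtz graph and the $M_{22}$-graph only under the additional hypothesis of $(G,4)$-distance-transitivity. Without that hypothesis their list has to be enlarged by a family defined by exterior squares, a family of coset graphs of Reed--Muller codes, and a cyclic $4$-fold cover of the Gewirtz graph. We also decide which of the graphs in their list do occur.
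\end{abstract}

\maketitle

\noindent{\bf Keywords:} $3$-geodesic-transitive graph, normal cover, complete bipartite graph.

\noindent{\bf Math. Subj. Class.:} 05E18; 20B25

\section{Introduction}

A path of length $s$ in a graph $\Gamma$ is an \emph{$s$-geodesic} when its ends are at distance $s$. Given $G\leq\Aut(\Gamma)$, we call $\Gamma$ \emph{$(G,s)$-geodesic-transitive} if its diameter is at least $s$ and the $i$-geodesics form a single $G$-orbit for every $i\leq s$. This is a relative of $s$-arc-transitivity, in which all non-backtracking walks (\emph{$s$-arcs}) are considered. For $s=3$ the two properties agree when the girth is at least $6$. Girths $4$ and $5$ were investigated by Jin and Praeger \cite{JP}; for later work on larger values of $s$, see \cite{Huang1,Huang2}.

Let $N\unlhd G$. The vertices of the \emph{normal quotient} $\Gamma_N$ are the $N$-orbits, and two orbits are adjacent when some edge of $\Gamma$ joins them. Suppose that $\Gamma$ is $(G,3)$-geodesic-transitive of girth $4$ or $5$ and that $N$ has at least three orbits. By \cite[Theorem 1.1]{JP}, $\Gamma$ covers $\Gamma_N$, and if $\Gamma_N$ has diameter at least $3$ then it is again $3$-geodesic-transitive, of the same girth. So the reduction breaks down exactly when $\Gamma_N$ has diameter at most $2$.

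That situation is the subject of \cite[Theorem 1.3]{JP}, which leaves three quotients unresolved: $\K_{r,r}$, the Gewirtz graph and the $M_{22}$-graph. For these, the covers which are not $(G,4)$-distance-transitive remain undetermined, and \cite[Problem 1.4(2)]{JP} asks for them to be investigated. Also, the $(G,4)$-distance-transitive covers of $\K_{r,r}$ are shown to come from Hadamard matrices or resolvable divisible designs, but the matrices and designs which occur are not identified. In this paper we settle all of these questions. The graphs named below are defined in Section 2.

Our first theorem, which takes most of the work, deals with the complete bipartite graphs.

\begin{theo}\label{th-bip}
Let $\Gamma$ be a connected $(G,3)$-geodesic-transitive graph of girth $4$ or $5$, and let $N\unlhd G$ be such that $\Gamma_N\cong\K_{r,r}$ with $r\geq3$. Then one of the following holds, where $q$ denotes a prime power.
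\begin{itemize}
\item[(1)] $r=6$ and $\Gamma$ is the hexacode graph, or $r=12$ and $\Gamma$ is the Hadamard graph of valency $12$.
\item[(2)] $r=q^d$ and $\Gamma\cong\cA(d,q)$, where $d\geq2$.
\item[(3)] $r=q^d$ and $\Gamma\cong\cE(d,q)$, where $d\geq3$ and $q\geq3$.
\item[(4)] $r=2^d$ and $\Gamma\cong\cR(j,d)$, where $d\geq3$ and $-1\leq j\leq d-3$.
\end{itemize}
Conversely, each of these graphs arises for suitable $G$ and $N$.
\end{theo}

For the other two quotients it is known that all quadrangles lift to $\Gamma$. Our second theorem finds the covers with this property, with no assumption of symmetry.

\begin{theo}\label{th-spor}
Let $\Gamma$ be a connected cover of $\Sigma$ to which every quadrangle of $\Sigma$ lifts.
\begin{itemize}
\item[(1)] If $\Sigma$ is the $M_{22}$-graph, then $\Gamma$ is $\Sigma$ or its standard double cover.
\item[(2)] If $\Sigma$ is the Gewirtz graph, then $\Gamma$ is $\Sigma$, its standard double cover, or a graph $\cG$ on $224$ vertices whose group of covering transformations is $\Z_4$.
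\end{itemize}
\end{theo}

Combining these with the results of \cite{JP} gives the complete classification.

\begin{theo}\label{th-main}
Let $\Gamma$ be a connected $(G,3)$-geodesic-transitive graph of girth $4$ or $5$, and let $N\unlhd G$ have at least three orbits on vertices. If $\Gamma_N$ has diameter at most $2$, then $\Gamma_N$, $\Gamma$ and $N$ are as in a line of Table~$\ref{tab}$. Conversely, every line of Table~$\ref{tab}$ occurs, for all the parameters shown.
\end{theo}

\begin{table}[ht]
\caption{The graphs for Theorem \ref{th-main}}\label{tab}
\small
\begin{tabular}{llll}
\hline
$\Gamma_N$ & $\Gamma$ & $N$ & Condition\\
\hline\hline
$\K_r$ & $\K_{r,r}-r\K_2$ & $\Z_2$ & $r\geq4$\\
\hline
Petersen graph & dodecahedron & $\Z_2$ &\\
\hline
$\Box_5$ & $\Ham(5,2)$ & $\Z_2$ &\\
 & Armanios--Wells graph & $\Z_2$ &\\
\hline
Higman--Sims graph & standard double cover & $\Z_2$ &\\
\hline
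$M_{22}$-graph & standard double cover & $\Z_2$ &\\
\hline
Gewirtz graph & standard double cover & $\Z_2$ &\\
 & $\cG$ & $\Z_4$ &\\
\hline
$\K_{6,6}$ & hexacode graph & $\Z_3$ &\\
\hline
$\K_{12,12}$ & Hadamard graph & $\Z_2$ &\\
\hline
$\K_{q^d,q^d}$ & $\cA(d,q)$ & $\F_q$ & $d\geq2$\\
 & $\cE(d,q)$ & $\Lambda^2\F_q^d$ & $d\geq3$, $q\geq3$\\
\hline
$\K_{2^d,2^d}$ & $\cR(j,d)$ & $\RM(d-2,d)/\RM(j,d)$ & $d\geq3$,\\
 & & & $-1\leq j\leq d-3$\\
\hline
\end{tabular}
\end{table}

The graphs $\cE(d,q)$, $\cR(j,d)$ and $\cG$ are absent from \cite[Table 1]{JP}, so they belong to the case left open there. They include the cubes $\Ham(2^d,2)$, and thus have unbounded diameter. In the other direction, the $6$-fold cover of $\K_7$ listed in \cite[Table 1]{JP} does not occur, and the only Hadamard matrices which occur are the Sylvester matrices and the matrix of order $12$.

Several of the graphs and methods have earlier sources. Distance-transitive antipodal covers of $\K_{r,r}$ were studied by Ivanov, Liebler, Penttila and Praeger \cite{ILPP}. They include $\cA(d,q)$, which Hua \cite{Hua} has shown to be geodesic-transitive. Locally $2$-arc-transitive actions on complete bipartite graphs are analysed in \cite{FLLP}, and the coset description in Lemma~\ref{le-coset} is, for $p=2$, that of Hawtin, Praeger and Zhou \cite{HPZ}. The case $c_2=2$ of Theorem~\ref{th-bip} is close to the work of Baumeister and Pasini \cite{BPasini} on flat $c.c^*$-geometries, where the exception for $S_6$ and the covering by the $2^d$-cube appear in geometric form. The groups in Lemmas~\ref{le-wedge} and~\ref{le-cube} are quotients of Sidki's weak commutativity groups \cite{Sidki}, and the commutator calculations which begin those two proofs follow his ideas.

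The standard double cover of the Gewirtz graph is the incidence graph of a semibiplane. The universal covers of the flag-transitive sporadic semibiplanes were found by coset enumeration and then by Baumeister and Pasechnik \cite{BPasechnik}, so we do not claim that $\cG$ is a new graph. Our proof is independent, and it also gives the covering group over the Gewirtz graph itself.

Section 2 contains definitions and preliminary results. Theorems~\ref{th-bip}, \ref{th-spor} and~\ref{th-main} are proved in Sections 3, 4 and 5, respectively. The proofs use consequences of the classification of finite simple groups, but no new computer calculations.

\section{Preliminaries}

\subsection{Graphs and covers}

Graphs are simple and undirected. They are finite, except that the graph $\tS$ below is not assumed to be finite. We write $\Gamma_i(u)$ for the set of vertices at distance $i$ from $u$, and $\Gamma(u)=\Gamma_1(u)$. For $w\in\Gamma_i(u)$, the numbers $|\Gamma(w)\cap\Gamma_{i-1}(u)|$ and $|\Gamma(w)\cap\Gamma_{i+1}(u)|$ are denoted by $c_i$ and $b_i$ when they depend only on $i$.

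A graph $\Gamma$ is a \emph{cover} of $\Sigma$ if it is equipped with a surjective homomorphism onto $\Sigma$ which is bijective on neighbourhoods. A quadrangle ($4$-cycle) of $\Sigma$ \emph{lifts} if every walk of $\Gamma$ lying over it is closed. The \emph{standard double cover} $\oS$ has vertex set $V(\Sigma)\times\{1,2\}$, with $(x,1)$ joined to $(y,2)$ whenever $x$ and $y$ are adjacent.

For a connected graph $\Sigma$, attach a disc to each quadrangle, and let $\tS$ be the $1$-skeleton of the universal cover of the resulting complex. By covering space theory, the connected covers of $\Sigma$ to which all quadrangles lift are the quotients of $\tS$ by the subgroups of its group of covering transformations. Moreover, every automorphism of $\Sigma$ lifts to $\tS$. If $\Sigma$ is not bipartite, then $\tS$ covers $\oS$ and so is bipartite.

\subsection{The graphs in Table \ref{tab}}

Let $U=\F_q^d$, and let $\varphi:U\times U\to Z$ be a bilinear map whose values span $Z$. Define a bipartite graph $\Gamma(\varphi)$ on $U\times Z\times\{1,2\}$ by
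\[
(v,s,1)\sim(w,t,2)\quad\Longleftrightarrow\quad s-t=\varphi(v,w).
\]
We write $\cA(d,q)$ for this graph when $\varphi(v,w)=\sum v_iw_i\in\F_q$, and $\cE(d,q)$ when $\varphi(v,w)=v\wedge w\in\Lambda^2U$.

For $U=\F_2^d$, the \emph{Reed--Muller code} $\RM(j,d)\leq\F_2^U$ consists of the polynomial functions of degree at most $j$. It has minimum weight $2^{d-j}$ for $0\leq j\leq d$, and we put $\RM(-1,d)=0$. Let $\cR(j,d)$ be the Cayley graph of $\F_2^U/\RM(j,d)$ with respect to the images of the $2^d$ unit vectors. Thus $\cR(-1,d)$ is the cube $\Ham(2^d,2)$.

For the following graphs and their groups see \cite{BCN,Atlas} and \cite[Section 2.2]{JP}. The \emph{hexacode graph} is the unique distance-regular graph with intersection array $(6,5,4,1;1,2,5,6)$. It is distance-transitive on $36$ vertices with group $3.S_6.2$, and the normal subgroup of order $3$ has quotient $\K_{6,6}$. The \emph{Hadamard graph of valency $12$} is the unique distance-regular graph with array $(12,11,6,1;1,6,11,12)$. Its group is $2.M_{12}.2$, the centre has quotient $\K_{12,12}$, and $M_{12}$ acts in inequivalent ways on the two parts of this quotient. The \emph{Armanios--Wells graph} has array $(5,4,1,1;1,1,4,5)$, and $\Box_5$ is the folded $5$-cube. The \emph{Gewirtz}, \emph{$M_{22}$-} and \emph{Higman--Sims graphs} are the strongly regular graphs with parameters $(56,10,0,2)$, $(77,16,0,4)$ and $(100,22,0,6)$. We define $\cG$ to be $\tS$, where $\Sigma$ is the Gewirtz graph; it is constructed explicitly in Section 4.

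\subsection{Some lemmas}

The next proposition collects what we use from Jin and Praeger \cite[Theorems 1.1, 1.2 and Lemmas 3.2, 5.1, 5.2, 5.4, 5.5, 5.8, 5.11]{JP}.

\begin{propo}\label{pr-JP}
Under the hypotheses of Theorem~$\ref{th-main}$, $N$ is semiregular, $\Gamma$ is a cover of $\Sigma=\Gamma_N$, and one of the following holds.
\begin{itemize}
\item[(1)] $\Sigma$ and $\Gamma$ are as in one of the first five lines of Table~$\ref{tab}$.
\item[(2)] $\Sigma=\K_7$ and $\Gamma$ is the second subconstituent of the Hoffman--Singleton graph, which has $42$ vertices and diameter $3$.
\item[(3)] $\Sigma$ is the Gewirtz graph or the $M_{22}$-graph, and $\Gamma$ and $\Sigma$ have the same $c_2$.
\item[(4)] $\Sigma=\K_{r,r}$ with $r\geq3$.
\end{itemize}
\end{propo}

\begin{lemma}\label{le-count}
Let $\Gamma$ be a connected bipartite graph of valency $k$, possibly infinite, and let $\gamma_i$ be the least value of $|\Gamma(w)\cap\Gamma_{i-1}(u)|$ over all pairs $u,w$ at distance $i$. If $i\geq1$ and $\Gamma_{i+1}(u)\neq\emptyset$, then
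\[
|\Gamma_{i+1}(u)|\,\gamma_{i+1}\leq|\Gamma_i(u)|\,(k-\gamma_i)\qquad\text{and}\qquad\gamma_{i+1}\geq\gamma_i.
\]
The second inequality is strict if $c_2=2$.
\end{lemma}

\begin{proof}
The first inequality counts edges. Let $w\in\Gamma_{i+1}(u)$ and $u'\in\Gamma(u)\cap\Gamma_i(w)$. Then $\Gamma(w)\cap\Gamma_{i-1}(u')\subseteq\Gamma(w)\cap\Gamma_i(u)$, which gives the second. Suppose that $c_2=2$, and fix $w'\in\Gamma(w)\cap\Gamma_i(u)$. Each $w''\in\Gamma(w')\cap\Gamma_{i-1}(u)$ has a common neighbour $w^*\neq w'$ with $w$, and $w^*\in\Gamma_i(u)$. The map $w''\mapsto w^*$ is injective, because $w$ and $w''$ are the only common neighbours of $w'$ and $w^*$.
\end{proof}

\begin{lemma}\label{le-rect}
Let $\Gamma$ be a connected bipartite graph of valency at least $3$ with $c_2=2$. If $G$ is vertex-transitive and $G_x$ is $3$-transitive on $\Gamma(x)$, then $\Gamma$ is $(G,3)$-geodesic-transitive.
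\end{lemma}

\begin{proof}
Clearly $G$ is transitive on arcs and $2$-arcs. For a $3$-geodesic $(w,x,y,z)$, let $y'$ be the second common neighbour of $x$ and $z$. With $x$ fixed, the map $(w,x,y,z)\mapsto(w,y,y')$ is a $G_x$-equivariant bijection onto the triples of distinct neighbours of $x$.
\end{proof}

We need Hering's classification of transitive linear groups in the following form; see \cite[Appendix 1]{Liebeck}.

\begin{theo}\label{th-Hering}
Let $p$ be prime, let $n\geq3$, and let $L\leq GL(n,p)$ be transitive on non-zero vectors. Then one of the following holds.
\begin{itemize}
\item[(1)] $L\leq\Gamma L(1,p^n)$.
\item[(2)] $p^n=3^4$ and $|L|$ divides $3840$, or $p^n=3^6$ and $L=SL(2,13)$.
\item[(3)] $p^n=q^d$, $L\leq\Gamma L(d,q)$, and the last term $S_0$ of the derived series of $L$ is $SL(d,q)$ with $d\geq2$, $Sp(d,q)'$ with $d\geq4$, $G_2(q)'$ with $d=6$ and $q$ even, or $A_7$ with $(d,q)=(4,2)$.
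\end{itemize}
In case $(3)$, $S_0$ is quasisimple, transitive on the non-zero vectors of its natural module $\F_q^d$, and primitive on the $1$-spaces.
\end{theo}

\begin{lemma}\label{le-one}
Let $q=p^e$, and let $C$ be a non-zero proper additive subgroup of $\F_q$. If $\F_q\setminus C$ is an orbit of a subgroup $A\leq\Gamma L(1,q)$, then $q\in\{4,16\}$ and $C$ is a $1$-space over $\F_{\sqrt q}$.
\end{lemma}

\begin{proof}
The group $A_0=A\cap\F_q^*$ is semiregular on $C\setminus\{0\}$, so $|A_0|$ divides $|C|-1$. Also $q-|C|$ divides $|A|$, which divides $e|A_0|$. Hence $|C|$ divides $e$, and $p^e\leq|C|+e(|C|-1)\leq e^2$. As $p$ divides $e$, we get $q=4$ or $16$. If $q=16$, the same inequalities force $|C|=4$ and $|A_0|=3$, so that $A_0=\F_4^*$.
\end{proof}

For $S=SL(d,2)$ the next lemma is due to Delsarte \cite{Delsarte}.

\begin{lemma}\label{le-code}
Let $U=\F_2^d$, and let $S=SL(d,2)$, or $S=A_7$ with $d=4$. Every subspace $\cC\leq\F_2^U$ which is invariant under $S$ and under the translations of $U$ is a Reed--Muller code.
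\end{lemma}

\begin{proof}
We use induction on the largest degree $j$ of a member $h$ of $\cC$, the cases $j\leq0$ being clear. If $x_i$ occurs in a monomial of $h$ of degree $j$, then $h(x+e_i)+h(x)$ lies in $\cC$ and has degree $j-1$. By induction applied to $\cC\cap\RM(j-1,d)$, we have $\RM(j-1,d)\leq\cC$. Now $\RM(j,d)/\RM(j-1,d)\cong\Lambda^jU^*$ is an irreducible $S$-module (of dimension $1$, $4$ or $6$ in the case of $A_7$). Thus $\cC=\RM(j,d)$.
\end{proof}

\section{Covers of complete bipartite graphs}

Until the end of Lemma~\ref{le-cube} we assume the hypotheses of Theorem~\ref{th-bip}. Then $\Gamma$ is bipartite of valency $r$ and girth $4$, and $c:=c_2$ satisfies $2\leq c<r$. Since $\Gamma$ is a connected cover of $\Sigma=\Gamma_N$, the kernel of $G$ on $\Sigma$ is $N$. Let $X,Y$ be the two parts of $\Sigma$, and let $H$ be the subgroup of index $2$ in $G/N$ which preserves them. If $u$ is a vertex in the $N$-orbit $x$, then $G_u$ maps isomorphically onto $H_x$. Everything proved for $(X,Y)$ holds also for $(Y,X)$.

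\subsection{The action on the quotient}

\begin{lemma}\label{le-part}
Let $x,x'\in X$ be distinct. Then $H$ is $2$-transitive on $X$, and $H_x$ is $2$-transitive on $Y$. The group $H_{xx'}$ preserves a partition of $Y$ into classes of size $c$, and it is transitive on the $r(r-c)$ ordered pairs of points from different classes.
\end{lemma}

\begin{proof}
The first statement follows from transitivity on $2$-arcs. Fix $u\in x$, and call $y,y'\in Y$ equivalent if the lifts of $(x,y,x')$ and $(x,y',x')$ starting at $u$ have the same end. The classes have size $c$. They do not depend on $u$, since $N$ is transitive on $x$. The walk $(x,y,x',y')$ lifts to a $3$-geodesic precisely when $y$ and $y'$ are inequivalent, and the last statement follows.
\end{proof}

In particular $c$ divides $r$, and $r$ is not prime.

\begin{lemma}\label{le-faith}
If $H$ is faithful on $X$, then Theorem~$\ref{th-bip}(1)$ holds.
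\end{lemma}

\begin{proof}
Suppose that $H$ is affine on $X$, so that $r=p^n$ with $n\geq2$ and $H_x$ is an irreducible subgroup of $GL(n,p)$. Then $O_p(H_x)=1$. As $H_x$ is faithful and $2$-transitive on $Y$, of degree $p^n$, its socle $T$ is non-abelian simple. By the list of subgroups of prime power index in simple groups \cite{Guralnick}, either $T=A_r$, or $T=PSL(d,q)$ and $r=(q^d-1)/(q-1)$. (The other entries have prime degree or are not $2$-transitive.) But $T$ acts non-trivially on $X\setminus\{x\}$, so it has a proper subgroup of index less than $r$. By \cite[Table 5.2.A]{KL}, $T$ is $PSL(4,2)$ or $PSL(2,q)$ with $q\in\{5,7,9,11\}$. Since $r$ is a prime power, $r=8$. Then $|H_x|\leq168$, whereas Lemma~\ref{le-part} gives $|H_x|\geq r(r-1)(r-c)\geq224$.

Thus $H$ is almost simple. Since $H_x$ is transitive on $Y$, the actions of the socle on $X$ and $Y$ are inequivalent, and they are not the actions on the points and blocks of a non-trivial symmetric design. The list of $2$-transitive groups \cite[Table 7.4]{Cameron} leaves only $r=6$ with socle $A_6$, and $r=12$ with $H=M_{12}$. If $r=6$, then $6(6-c)$ divides $|S_4|$, so $c=2$. If $r=12$, then $H_{xx'}=M_{10}$ and $12(12-c)$ divides $720$, so $c=2$ or $6$. As $M_{10}$ has no subgroup of index $6$, we have $c=6$.

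Let $u\in x$. Since $G_u$ is transitive on $Y$, the integer $r$ divides
\[
|\Gamma_3(u)|=\frac{r(r-1)(r-c)}{c\,c_3}.
\]
We now use Lemma~\ref{le-count}. If $r=6$, then $c_3$ divides $10$ and $3\leq c_3\leq6$, so $c_3=5$ and $c_4=6$. If $r=12$, then $c_3$ divides $11$ and $c_3\geq6$, so $c_3=11$. There are then just $12$ edges between $\Gamma_3(u)$ and $\Gamma_4(u)$, and $\gamma_4\geq11$, so $c_4=12$. In each case $\Gamma$ is distance-regular with the required intersection array.
\end{proof}

From now on we assume that $H$ is unfaithful on $X$. Fix an edge $\{\alpha,\beta\}$ of $\Gamma$, with $\alpha$ lying over $X$, and put $M=G_{\alpha\beta}$. Our convention is $[g,h]=g^{-1}h^{-1}gh$.

\begin{lemma}\label{le-coset}
We have $r=p^n$ for a prime $p$, and there are elementary abelian subgroups $V\unlhd G_\beta$ and $W\unlhd G_\alpha$ of order $r$ with the following properties.
\begin{itemize}
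\item[(1)] $P=\langle V,W\rangle$ is regular on edges, $P_\alpha=W$, $P_\beta=V$, $P/N\cong V\times W$, and $N=P'=[V,W]$.
\item[(2)] Each vertex is uniquely of the form $\alpha^{vs}$ or $\beta^{wt}$, with $v\in V$, $w\in W$ and $s,t\in N$. These two vertices are adjacent if and only if $s=[v,w]t$.
\item[(3)] $M$ acts faithfully on $V\times W$. It is transitive on the non-identity elements of $V$, on those of $W$, and on the pairs $(v,w)$ with $[v,w]\neq1$. An element of $G$ which reverses the arc $(\alpha,\beta)$ normalises $M$ and interchanges $V$ and $W$.
\end{itemize}
\end{lemma}

\begin{proof}
The kernel of $H$ on $X$ is faithful on $Y$. Hence it contains a subgroup $\overline W\unlhd H$ which induces the socle of the $2$-transitive group $H^Y$. By Lemma~\ref{le-part}, $\overline W$ is imprimitive on $Y$. The socle of a $2$-transitive group is either primitive or regular elementary abelian, so $\overline W$ is of the latter kind. Define $\overline V$ in the same way, with $X$ and $Y$ interchanged. Let $W\unlhd G_\alpha$ and $V\unlhd G_\beta$ be the subgroups which map isomorphically onto $\overline W$ and $\overline V$.

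Now $W$ is regular on $\Gamma(\alpha)$ and $V$ is regular on $\Gamma(\beta)$, so $P$ is edge-transitive by connectivity. The preimage of $\overline V\times\overline W$ in $G$ contains $P$ and has order $r^2|N|$, the number of edges. So this preimage is $P$, and $P$ is regular on edges. As $|P/P'|\leq r^2$, part (1) follows.

By (1), the vertices have the stated form, and $\alpha^{vs}$ is adjacent to $\beta^{wt}$ if and only if $w'vs=v'wt$ for some $w'\in W$ and $v'\in V$. Working modulo $N$ gives $v'=v$ and $w'=w$, which proves (2).

The actions of $M$ on $V$, $\Gamma(\beta)$ and $X$ are equivalent, as are those on $W$, $\Gamma(\alpha)$ and $Y$. By (2), the walk $(\alpha^v,\beta,\alpha,\beta^w)$ is a $3$-geodesic if and only if $[v,w]\neq1$. Part (3) follows.
\end{proof}

We shall write $V$ and $W$ additively, and use $a(v)$ and $b(w)$ for $v\in V$ and $w\in W$ regarded as elements of $P$. Put $f(v,w)=[a(v),b(w)]$. Then
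\begin{equation}\label{eq-comm}
f(v,w+w')=f(v,w)f(v,w')^{b(w)},\qquad f(v+v',w)=f(v',w)^{a(v)}f(v,w).
\end{equation}
For non-zero $v\in V$ and $w\in W$, let
\[
C(v)=\{w'\in W\mid f(v,w')=1\},\qquad C(w)=\{v'\in V\mid f(v',w)=1\}.
\]
These are subgroups, of order $c$ by Lemma~\ref{le-coset}(2). The element $f(v,w)$ centralises $b(C(v))$ and $a(C(w))$, since $a(v)$ and $b(w)$ both do. By \eqref{eq-comm},
\begin{equation}\label{eq-move}
f(v,w+w')=f(v,w)=f(v+v',w)\qquad\text{for } w'\in C(v),\ v'\in C(w).
\end{equation}

\subsection{The commuting pairs}

\begin{propo}\label{pr-rel}
For some $q$ and $d$ with $r=q^d$, each of $V$ and $W$ can be identified with $\F_q^d$ in such a way that one of the following holds.
\begin{itemize}
\item[(I)] $d\geq2$, and there is a non-degenerate bilinear form $\varphi$ such that $f(v,w)=1$ if and only if $\varphi(v,w)=0$.
\item[(II)] $d\geq3$, and $f(v,w)=1$ if and only if $v\wedge w=0$. Moreover $M$ has a subgroup $S$ which acts in the same way on $V$ and $W$, either as $SL(d,q)$, or as $A_7$ with $(d,q)=(4,2)$.
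\end{itemize}
\end{propo}

\begin{proof}
By Lemma~\ref{le-coset}(3), $M$ induces isomorphic linear groups on $V$ and $W$. Call this group $L$. For $0\neq v\in V$, the set $W\setminus C(v)$ is an $M_v$-orbit, so $r-c$ divides $|L|$. Since this orbit generates $W$,
\begin{equation}\label{eq-max}
\text{every proper $M_v$-invariant subgroup of $W$ lies in $C(v)$.}
\end{equation}

\smallskip\noindent\emph{Step 1. Small cases.}
Suppose that $r=4$ or $9$, or that $L\leq\Gamma L(1,r)$. Using Lemma~\ref{le-one} in the last case, we see that $V$ and $W$ are $2$-dimensional over $\F_q$, where $q\in\{2,3,4\}$, and that all the $C(v)$ and $C(w)$ are $1$-spaces. Commuting therefore defines a bijection between the $1$-spaces of $V$ and those of $W$. Since $P\Gamma L(2,q)=S_{q+1}$ for these $q$, the bijection is induced by a semilinear isomorphism. Thus (I) holds with $\varphi=\det$.

In case (2) of Theorem~\ref{th-Hering}, $|L|$ is not divisible by $9$, so $c=3$. But then $r-c$ is $78$ or $726$, respectively, and does not divide $|L|$. If $n=2$ and $p\geq5$, then $L$ is irreducible of order divisible by $p$, so it contains $SL(2,p)$. Hence we may assume that $L$ has a subgroup $S_0$ with the properties in Theorem~\ref{th-Hering}(3).

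\smallskip\noindent\emph{Step 2. Comparing the two modules.}
Let $S$ be the last term of the derived series of $M$. It is a perfect subdirect subgroup of $S_0\times S_0$. The kernel of $S$ on $V$ preserves $C(v)$, so it induces on $W$ a reducible normal subgroup of $S_0$, which must be central. Hence the image of $S$ in $(S_0/Z(S_0))^2$ is the graph of an automorphism of $S_0/Z(S_0)$. For the groups in question this automorphism lifts to some $\theta\in\Aut(S_0)$. As $S$ is perfect, it is the graph of $\theta$.

Thus $S\cong S_0$, and the $\F_pS$-module $W$ is a twist of $V$ by an automorphism. Twisting by an automorphism induced from $\Gamma L(d,q)$ does not change the module. Modulo these, the only automorphisms are those which take $V$ to its dual, for $SL(d,q)$ and $A_7$, and the exceptional automorphism of $Sp(4,q)'$ for $q$ even. The natural modules for $SL(2,q)$, $Sp(d,q)'$ and $G_2(q)'$ are self-dual. This leaves the three cases below.

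Note that the fixed space of $S_v$ in $V$ is $\F_qv$. Indeed, its $1$-spaces form a proper block for the primitive action of $S$ on $1$-spaces. Note also that $M_v$ normalises $S_v$.

\smallskip\noindent\emph{Case A. $W=V^*$.}
Write $v\cdot w$ for the natural pairing. By duality $[W,S_v]=v^\perp$, so $v^\perp$ is $M_v$-invariant, and $v^\perp\leq C(v)$ by \eqref{eq-max}. Hence $C(v)=\{w\mid v\cdot w\in C\}$ for a proper additive subgroup $C$ of $\F_q$. As $S$ is transitive on non-zero vectors and preserves the pairing, $C$ does not depend on $v$. If $C=0$, then (I) holds. Otherwise Lemma~\ref{le-one} applies to the semilinear action of $M_v$ on $W/v^\perp$. It shows that $C$ is the kernel of an $\F_{\sqrt q}$-linear functional $\psi$ on $\F_q$. Then (I) holds over $\F_{\sqrt q}$, with $\varphi(v,w)=\psi(v\cdot w)$.

\smallskip\noindent\emph{Case B. $W=V$, and $S$ is $A_7$ or $SL(d,q)$ with $d\geq3$.}
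The fixed space $\F_qv$ of $S_v$ in $W$ is $M_v$-invariant, so it lies in $C(v)$ by \eqref{eq-max}. Since $S_v$ is transitive on $W\setminus\F_qv$, we have $C(v)=\F_qv$, and (II) holds.

\smallskip\noindent\emph{Case C. $S=Sp(4,q)'$ with $q=2^e$, and $\theta$ is exceptional.}
Here $S_v$ fixes a totally isotropic $2$-space $D$ of $W$, and its orbits on non-zero vectors are $D\setminus\{0\}$ and $W\setminus D$. For $q>2$ this holds because $S_v$ is the subgroup $q^3{:}SL(2,q)$ of the stabiliser of $D$, and the unipotent radical is transitive on each non-trivial coset of $D$. For $q=2$ these are the orbits, of lengths $3$ and $12$, of a duad stabiliser in $A_6$ on synthemes. Thus each $C(v)$, and likewise each $C(w)$, is a totally isotropic $2$-space. It follows that $W=C(v_1)\oplus C(v_2)$ whenever $v_1,v_2\in V$ are not perpendicular.

Suppose that $f(v,w)\neq1$. Then $v\notin C(w)=C(w)^\perp$, so some $v'\in C(w)$ is not perpendicular to $v$. By \eqref{eq-move}, $f(v,w)=f(v+v',w)$, and so this element centralises $b(C(v)+C(v+v'))=b(W)$. By symmetry it is central in $P$. Hence $f$ is a homomorphism in each variable, by \eqref{eq-comm}.

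Let $v_1,v_2$ be non-perpendicular. Then $C(v_1+v_2)$ is a complement to both $C(v_1)$ and $C(v_2)$, and $f(v_1,w)=f(v_2,w)^{-1}$ for all $w$ in this complement. So $f(v_1,W)=f(v_2,W)$. Any two non-zero vectors are non-perpendicular to a common third one, and therefore $N=f(v,W)\cong W/C(v)$. Thus $N$ is elementary abelian of order $q^2$, and $S_v$ is transitive on its $q^2-1\geq3$ non-identity elements. Hence the simple group $S$ embeds in $GL(2e,2)$. This is impossible, since $|S|$ is divisible by a primitive prime divisor of $2^{4e}-1$, which exists by Zsigmondy's theorem. So Case C does not occur.
\end{proof}

\subsection{Identifying the covers}

\begin{lemma}\label{le-form}
Let $V_0\leq V$ and $W_0\leq W$ be $\F_q$-subspaces of dimension at least $2$. Suppose that $\varphi:V_0\times W_0\to\F_q$ is a non-degenerate bilinear pairing such that $f(v,w)=1$ if and only if $\varphi(v,w)=0$. Then $f=g\circ\varphi$ on $V_0\times W_0$, for some injective homomorphism $g:(\F_q,+)\to N$. In particular, in case {\rm(I)} we have $N\cong\F_q$ and $\Gamma\cong\cA(d,q)$.
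\end{lemma}

\begin{proof}
Let $\varphi(v,w)=\varphi(v',w')=\lambda\neq0$. If $v$ and $v'$ are independent, choose $w''$ with $\varphi(v,w'')=\varphi(v',w'')=\lambda$. Then \eqref{eq-move} gives
\[
f(v,w)=f(v,w'')=f(v',w'')=f(v',w').
\]
If they are dependent, we pass through a third vector independent of both. So $f=g\circ\varphi$ for some function $g$. The element $g(\lambda)$ centralises $b(v^\perp)$ for every non-zero $v\in V_0$, and these hyperplanes span $W_0$. So it centralises $b(W_0)$, and $g$ is a homomorphism by \eqref{eq-comm}. It is injective by hypothesis. The last statement follows from Lemma~\ref{le-coset}(1) and (2), on choosing dual bases.
\end{proof}

In case (II) we write $U=\F_q^d$ for both $V$ and $W$.

\begin{lemma}\label{le-wedge}
In case {\rm(II)} with $q\geq3$, we have $N\cong\Lambda^2U$ and $\Gamma\cong\cE(d,q)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{le-form} to each $2$-space of $U$, with $\varphi=\det$. For all $v,w\in U$ and $\lambda,\mu\in\F_q$ we obtain
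\begin{equation}\label{eq-plane}
\begin{gathered}
f(w,v)=f(v,w)^{-1},\qquad f(\lambda v,w)=f(v,\lambda w),\\
f((\lambda+\mu)v,w)=f(\lambda v,w)f(\mu v,w).
\end{gathered}
\end{equation}
Inverting the second identity in \eqref{eq-comm} now gives $f(v,w+u)=f(v,w)f(v,u)^{a(w)}$. Comparison with the first identity shows that $a(w)$ and $b(w)$ act in the same way on the generators $f(v,u)$ of $N$. So $P$ induces an abelian group of automorphisms on $N=P'$, and hence $N$ is abelian. We write it additively, and put
\[
t(v,w,u)=f(v,w+u)-f(v,w)-f(v,u)=f(v,u)^{a(w)}-f(v,u).
\]
The first expression is symmetric in $w$ and $u$. So the second expression and \eqref{eq-plane} give $t(\lambda v,w,u)=t(v,w,\lambda u)=t(v,\lambda w,u)$. Using the first expression again,
\[
t(\lambda v,w,u)=t(v,\lambda w,\lambda u)=t(\lambda^2v,w,u).
\]
Fix $v,w,u$ and set $\tau(\lambda)=t(\lambda v,w,u)$. Replacing $v$ by $\lambda^{-1}v$ in the last display shows that $\tau(\lambda)=\tau(1)$ for all $\lambda\neq0$. Also $\tau$ is additive, by \eqref{eq-plane}. As $q\geq3$, we may take $\lambda\neq0,1$, and then $\tau(1)=\tau(\lambda)+\tau(1-\lambda)=2\tau(1)$. Thus $t=0$.

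Therefore $f$ is additive in each variable. By \eqref{eq-plane}, and since $f(\lambda v,v)=0$, there is an additive surjection $g:\Lambda^2U\to N$ with $g(v\wedge w)=f(v,w)$. Its kernel is invariant under $S=SL(d,q)$. If the kernel were non-zero, it would contain a non-zero vector fixed by the $p$-group of unitriangular matrices. Such a vector has the form $\lambda e_1\wedge e_2$, whereas $f(\lambda e_1,e_2)\neq0$ by (II). So $g$ is an isomorphism, and Lemma~\ref{le-coset}(2) identifies $\Gamma$.
\end{proof}

\begin{lemma}\label{le-cube}
In case {\rm(II)} with $q=2$, we have $\Gamma\cong\cR(j,d)$ for some $j$ with $-1\leq j\leq d-3$, and $N\cong\RM(d-2,d)/\RM(j,d)$.
\end{lemma}

\begin{proof}
Put $\ell(u)=a(u)b(u)=b(u)a(u)$, so that $\ell(u)^2=1$. Then
\begin{equation}\label{eq-ell}
\ell(v)^{a(u)}=a(u+v)\,b(v)\,a(u)=\ell(u+v)\,\ell(u).
\end{equation}
The left side has square $1$, so $\ell(u+v)$ and $\ell(u)$ commute. Thus $E=\langle\ell(u)\mid u\in U\rangle$ is an elementary abelian $2$-group normalised by $a(U)$. Hence $P=E\,a(U)=E\,b(U)$, $E\unlhd P$, and $N=P'\leq E$. The image of $E$ in $P/N=U\times U$ is the diagonal, so $E$ meets $a(U)$ and $b(U)$ trivially. It is therefore regular on each part of $\Gamma$.

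The neighbours of $\alpha$ are the vertices $\beta^{b(u)}=\beta^{\ell(u)}$. So $\Gamma$ is the Cayley graph of $E\times\Z_2$ with respect to $\{(\ell(u),1)\mid u\in U\}$. Equivalently, it is the Cayley graph of $\F_2^U/\cC$ with respect to the unit vectors, where $\cC$ consists of the characteristic functions of the sets $A\subseteq U$ of even size with $\prod_{v\in A}\ell(v)=1$. This code is $S$-invariant, and it is invariant under translations by \eqref{eq-ell}. By Lemma~\ref{le-code}, $\cC=\RM(j,d)$ for some $j$. Since $c=2$, it has no word of weight $4$, and so $j\leq d-3$. Finally $N$ is elementary abelian of order $|V(\Gamma)|/2^{d+1}$, and $\RM(d-2,d)$ has codimension $d+1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th-bip}]
The list is complete by Lemma~\ref{le-faith}, Proposition~\ref{pr-rel} and Lemmas~\ref{le-form}--\ref{le-cube}. We now show that each graph occurs.

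Let $\Gamma=\Gamma(\varphi)$ be $\cA(d,q)$ or $\cE(d,q)$. It is connected because the values of $\varphi$ generate $Z$ additively, and it has girth $4$ because $\varphi$ vanishes on some pair of non-zero vectors. Let $N=Z$ act by translating the middle coordinate, so that $\Gamma_N=\K_{q^d,q^d}$, and let $G$ be the normaliser of $N$ in $\Aut(\Gamma)$. For $u\in U$, the group $G$ contains the map
\[
(v,s,1)\mapsto(v+u,s,1),\qquad(w,t,2)\mapsto(w,t-\varphi(u,w),2).
\]
It also contains the map interchanging $(v,s,1)$ with $(v,-s,2)$ in $\cA(d,q)$, or with $(v,s,2)$ in $\cE(d,q)$. Hence $G$ is arc-transitive. The $3$-geodesics with middle arc $((0,0,2),(0,0,1))$ correspond to the pairs $(v,w)$ with $\varphi(v,w)\neq0$. Each triple $(g,h,k)$ of invertible linear maps with $\varphi(v^g,w^h)=\varphi(v,w)^k$ gives an element of $G$ fixing this arc, and for both choices of $\varphi$ these triples are transitive on such pairs. So $G$ is transitive on $3$-geodesics. It is transitive on the shorter geodesics too, since they all extend to $3$-geodesics.

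The graph $\cR(j,d)$ is bipartite with $c_2=2$, since the non-zero words of $\RM(j,d)$ have even weight at least $8$. Lemma~\ref{le-rect} applies to $G=(\F_2^U/\RM(j,d)){:}AGL(d,2)$. The quotient by $N=\RM(d-2,d)/\RM(j,d)$ is bipartite of valency $2^d$ on $2^{d+1}$ vertices, so it is $\K_{2^d,2^d}$.

In the hexacode graph, a vertex stabiliser has order $120$ and is transitive on the six neighbours. It is faithful on them, as the graph is connected and bipartite with $c_2=2$. So it acts as $PGL(2,5)$, and Lemma~\ref{le-rect} applies.

For the Hadamard graph take $G=2.M_{12}.2$ and $N=Z(G)$, so that $H=M_{12}$. Then $H_{xx'}=M_{10}$ is transitive on $Y$, and the relation defined in the proof of Lemma~\ref{le-part} has two classes of size $6$. The actions of $A_6<M_{10}$ on these classes differ by an element of $M_{10}\setminus A_6$, so they are inequivalent. Hence $M_{10}$ is transitive on the $72$ ordered pairs from different classes, and $\Gamma$ is $(G,3)$-geodesic-transitive.
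\end{proof}

\section{Covers of the $M_{22}$-graph and the Gewirtz graph}

In this section $\Sigma$ is strongly regular with parameters $(n,k,0,\mu)$, where $2\leq\mu<k$. Call a $3$-arc of $\Sigma$ \emph{open} if its ends are non-adjacent. Both $\oS$ and $\tS$ are bipartite with $c_2=\mu$, and their $3$-geodesics are exactly the lifts of the open $3$-arcs.

For distinct non-adjacent vertices $x,z$, let $\Sigma[x,z]$ be the subgraph induced on the symmetric difference of $\Sigma(x)$ and $\Sigma(z)$. As $\Sigma$ has no triangles, this graph is bipartite and $\mu$-regular on $2(k-\mu)$ vertices. Its edges correspond to the walks of length $3$ from $x$ to $z$.

\begin{lemma}\label{le-comp}
Let $u$ be a vertex of $\tS$ over $x$. The walks belonging to one component of $\Sigma[x,z]$ lift to walks from $u$ with a common end. Consequently, if every component of every $\Sigma[x,z]$ has at least $2m$ vertices, then $\tS$ has $\gamma_3\geq m$.
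\end{lemma}

\begin{proof}
Two edges with a common vertex give walks which differ by a quadrangle, so their lifts have the same end. Each vertex of the component which lies in $\Sigma(z)$ gives a neighbour of that end in $\tS_2(u)$.
\end{proof}

\subsection{The $M_{22}$-graph}

\begin{lemma}\label{le-m22}
If $\Sigma$ is the $M_{22}$-graph, then $\tS=\oS$.
\end{lemma}

\begin{proof}
The eigenvalues of $\Sigma$ are $16$ (which is simple), $2$ and $-6$. By interlacing, an induced subgraph cannot have $4$ as a multiple eigenvalue. So each $\Sigma[x,z]$ is connected, and $\gamma_3\geq12$. By Lemma~\ref{le-count},
\[
|V(\tS)|\leq1+16+60+60\left(1+\tfrac13+\tfrac19+\cdots\right)=167.
\]
As $\tS$ covers $\oS$, which has $154$ vertices, the two graphs are equal.
\end{proof}

\subsection{The Gewirtz graph}

Now let $\Sigma$ be the Gewirtz graph. We use the following facts from \cite[p.~23]{Atlas}. A vertex stabiliser in $\Aut(\Sigma)$ is $P\Gamma L(2,9)$, acting $3$-transitively on the ten neighbours. The subgroup $L=PSL(3,4)$ has rank $3$, with maximal vertex stabiliser $A_6$ and arc stabiliser $3^2{:}4$. The Schur multiplier of $L$ is $\Z_4^2\times\Z_3$, and the elements of $L$ have order at most $7$.

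As in Lemma~\ref{le-rect}, $\Aut(\Sigma)$ is transitive on open $3$-arcs. So $\Sigma[x,z]$ is a union of cycles of equal length on $16$ vertices. It has no $4$-cycle, for otherwise two neighbours of $x$ would have three common neighbours. Thus it is a $16$-cycle or a pair of $8$-cycles.

\begin{lemma}\label{le-gew}
If $\Sigma$ is the Gewirtz graph, then $\tS$ has $224$ vertices, and its group of covering transformations over $\Sigma$ is $\Z_4$.
\end{lemma}

\begin{proof}
\emph{Step 1. An upper bound.}
By Lemmas~\ref{le-comp} and~\ref{le-count}, $\gamma_i\geq i+1$ for $i\geq3$. Hence, for $i=2,\ldots,9$, the numbers $|\tS_i(u)|$ are at most
\[
45,\ 90,\ 108,\ 90,\ 51,\ 19,\ 4,\ 0.
\]
So each part of $\tS$ has at most $209<4\cdot56$ vertices, and the covering $\tS\to\oS$ has degree at most $3$. If $\gamma_3\geq8$, the same count gives at most $56$ vertices in each part, so that $\tS=\oS$.

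\smallskip\noindent\emph{Step 2. A double cover of $\oS$.}
The multiplier of $A_6$ is $\Z_6$. Hence, in the perfect central extension $\Z_4^2.L$, the derived group of the preimage of $L_x$ meets the centre in a subgroup of order at most $2$. Factoring out the central involutions, we obtain a perfect group $\Z_2^2.L$ in which each $L_x$ lifts isomorphically to a unique subgroup $A_x$. For an arc $(x,y)$, the two resulting lifts of $L_{xy}$ differ by a homomorphism $L_{xy}\to\Z_2^2$. Its image has order at most $2$, because $L_{xy}/L_{xy}'\cong\Z_4$. Factor out a central subgroup of order $2$ containing this image. We obtain a perfect group $L^*=2.L$ in which $|A_x\cap A_y|=36$ for every arc $(x,y)$.

The coset space $\Omega$ of $A_x$ in $L^*$ has two points $x^{\pm1}$ over each vertex $x$ of $\Sigma$, both with stabiliser $A_x$. Let $\mathcal O$ be the $L^*$-orbit of a pair of points lying over an arc. Then $|\mathcal O|=|L^*|/36=2\cdot560$. So over each arc there are exactly two members of $\mathcal O$, and the central involution interchanges them. Define a graph $\Delta$ on $\Omega\times\{1,2\}$ by joining $(\omega,1)$ to $(\omega',2)$ for $(\omega,\omega')\in\mathcal O$. It is a double cover of $\oS$. It is connected, since $\langle A_x,A_y\rangle$ maps onto $L$ and hence equals the perfect group $L^*$.

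\smallskip\noindent\emph{Step 3. A signed adjacency matrix.}
Define a $56\times56$ matrix $T$ by $T_{xy}=st$ if $(x^s,y^t)\in\mathcal O$, and $T_{xy}=0$ if $(x,y)$ is not an arc. The action on $\Omega$ gives a representation $\rho$ of $L^*$ by signed permutation matrices, which commutes with $T$ and with its transpose $T^{\top}$. A matrix commuting with $\rho$ is determined by one entry from each of the three $L$-orbits on ordered pairs of vertices. So the commuting algebra has dimension at most $3$, and $T^{\top}=\varepsilon T$ with $\varepsilon=\pm1$.

We claim that $T$ has no eigenvalue $\vartheta$ with $\vartheta^2\in\{10,-10,28\}$. Suppose that it has, and let $\chi$ be the character of $L^*$ on the $\vartheta$-eigenspace. Its values lie in $\Q(\vartheta)$. This quadratic field has conductor $40$ or $28$, while the elements of $L^*$ have order at most $14$. So $\chi$ is rational. By Galois conjugation, the $(-\vartheta)$-eigenspace also affords $\chi$. Then $\rho$ has a repeated constituent, and its commuting algebra has dimension at least $4$. This contradiction proves the claim.

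\smallskip\noindent\emph{Step 4. $\tS=\Delta$.}
The group $L$ is transitive on the quadrangles of $\oS$, so either all or none of them lift to $\Delta$. If none lifts, then the off-diagonal entries of $TT^{\top}$ vanish, and $T^2=10\varepsilon I$, contrary to Step 3. Thus $\tS$ covers $\Delta$, and the degree of $\tS\to\oS$ is even. By Step 1 we have $\tS=\Delta$ and $\gamma_3<8$.

\smallskip\noindent\emph{Step 5. The covering group.}
The $(x,z)$-entry of $TT^{\top}T$ is a signed count of the walks of length $3$ from $x$ to $z$, the sign recording the end of the lift to $\Delta$. Let $x,z$ be distinct and non-adjacent. Since $\gamma_3<8$, and $L$ is transitive on such pairs, the $16$ walks do not all have the same sign. By Lemma~\ref{le-comp} they form two $8$-cycles of opposite signs, so the entry is $0$. If $x,z$ are adjacent, there are $28$ walks. Each of them backtracks or follows three sides of a quadrangle, and so has sign $T_{xz}$. There are no walks if $x=z$. Thus $TT^{\top}T=28T$.

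If $\varepsilon=1$, then the non-zero real symmetric matrix $T$ has an eigenvalue with square $28$, contrary to Step 3. So $T^{\top}=-T$. It follows that
\[
(x^s,1)\mapsto(x^s,2),\qquad(x^s,2)\mapsto(x^{-s},1)
\]
is an automorphism of $\Delta$. It is a covering transformation over $\Sigma$ of order $4$, as required.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th-spor}]
The graph $\Gamma$ is the quotient of $\tS$ by a subgroup of the covering group. By Lemmas~\ref{le-m22} and~\ref{le-gew}, this group is $\Z_2$ for the $M_{22}$-graph and $\Z_4$ for the Gewirtz graph. In both cases the unique subgroup of index $2$ gives $\oS$.
\end{proof}

\section{Proof of Theorem \ref{th-main}}

We first check that the covers of the three sporadic quotients have the required symmetry.

\begin{lemma}\label{le-exist}
The graph $\cG$, and the standard double covers of the Gewirtz, $M_{22}$- and Higman--Sims graphs, are $(G,3)$-geodesic-transitive, where $G$ is the group of all lifts of automorphisms of the base graph $\Sigma$.
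\end{lemma}

\begin{proof}
In each case all automorphisms of $\Sigma$ lift, and the covering group is transitive on fibres. As $\Sigma$ is $2$-arc-transitive, it is enough to show that $\Aut(\Sigma)$ is transitive on the open $3$-arcs $(w,x,y,z)$. For the Gewirtz graph this was noted in Section 4.

In the Higman--Sims graph, $\Sigma(x)$ and $\Sigma_2(x)$ are the points and hexads of $S(3,6,22)$, and an open $3$-arc consists of a hexad $z$ together with points $y\in z$ and $w\notin z$. The stabiliser $2^4{:}A_6$ of $z$ in $M_{22}$ is transitive on $z$. Its subgroup $2^4$ fixes $z$ pointwise and is transitive on the other $16$ points. This gives the result.

In the $M_{22}$-graph, the stabiliser in $M_{22}$ of the arc $(x,y)$ is $A_6$, and it is transitive on each of the $15$-sets $\Sigma(x)\setminus\{y\}$ and $\Sigma(y)\setminus\{x\}$. The orbits of the stabiliser of $w$ on the second set have lengths $1,6,8$ if these two actions are equivalent, and $3,12$ otherwise. Since $w$ has exactly three neighbours in that set, the lengths are $3$ and $12$. The orbit of length $12$ gives the open $3$-arcs.
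\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th-main}]
We go through the cases of Proposition~\ref{pr-JP}. In case (1), the graphs are in Table~\ref{tab} and $|N|=2$. In case (2), an $N$-orbit $B$ has size $6$. Its vertices are pairwise at distance $3$, since $\Gamma$ is a cover of diameter $3$. So $G_B$ is $2$-transitive on $B$ and has a regular normal subgroup of order $6$. This is impossible, as $6$ is not a prime power. In case (3), equality of the parameters $c_2$ means that every quadrangle lifts. Since $\Gamma\neq\Sigma$ and $N$ is the covering group, Theorem~\ref{th-spor} gives $\Gamma$ and $N$. In case (4), Theorem~\ref{th-bip} gives $\Gamma$, and $N$ either has prime order or is given by Lemmas~\ref{le-form}--\ref{le-cube}.

Conversely, $\K_{r,r}-r\K_2$ with $r\geq4$, the dodecahedron and the Armanios--Wells graph are $2$-arc-transitive with $b_2=1$, so they are $3$-geodesic-transitive. So is $\Ham(5,2)$, by Lemma~\ref{le-rect}. For these graphs we take $G=\Aut(\Gamma)$, and let $N$ be generated by the antipodal map. The remaining lines of Table~\ref{tab} occur by Lemma~\ref{le-exist} and Theorem~\ref{th-bip}.
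\end{proof}

\end{document}
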